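\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fu}{\mathcal{F}_{\mathrm{universal}}}
\newcommand{\Fc}{\mathcal{F}_{\mathrm{congruent}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\Avg}{Avg}

\title[Residues and integral points]{A residue calculation bounds the average number of integral points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alp\"oge's theorem that elliptic curves over $\Q$, ordered by height, have fewer than $66$ integral points on average, and of his moment bound for all curves and for the families $y^2=x^3+B$, $y^2=x^3+Ax$ and $y^2=x^3-D^2x$. We obtain $54$ in place of $66$. The Diophantine approximation in these results is done by one explicit sum of residues. We need no sphere packing, Roth's lemma, bounds for Thue or unit equations, or machine computation. Using David's bound for elliptic logarithms, we also recover the constant $\frac89$ under the minimalist conjecture.
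\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mordell and Siegel showed in the 1920s that a nonsingular equation $y^2=x^3+Ax+B$ has finitely many solutions in integers. A typical such equation is expected to have none, but it was only in 2014 that Alp\"oge \cite{alpoge} proved the number of solutions to be bounded on average. This paper gives a short and largely elementary proof of his theorems.

We keep his conventions. Each elliptic curve over $\Q$ is represented by its model $E=E_{A,B}\colon y^2=x^3+Ax+B$ with $A,B\in\Z$ and no prime $p$ satisfying both $p^4\mid A$ and $p^6\mid B$. Let $E(\Z)$ be the set of solutions in $\Z^2$, and put $H(E):=\max(4|A|^3,27B^2)^{1/6}$. For a family $\F$, let $\F^{\le T}$ be the set of its members with $H(E)\le T$, and let $\Avg$ denote the mean over this set. We consider the family $\Fu$ of all curves, its subfamilies $\F_{A=0}$ and $\F_{B=0}$, and the family $\Fc$ of curves $y^2=x^3-D^2x$ with $D>0$ squarefree.

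\begin{thm}\label{moments}
Let $\F$ be one of $\Fu$, $\F_{A=0}$, $\F_{B=0}$, $\Fc$. For all real $k\ge0$ and $\lambda>2$,
$$\limsup_{T\to\infty}\Avg_{E\in\F^{\le T}}\bigl(\#E(\Z)^k\bigr)\le 300^k\cdot\limsup_{T\to\infty}\Avg_{E\in\F^{\le T}}\bigl(\lambda^{k\cdot\rank(E)}\bigr).$$
\end{thm}

Theorem 1 of \cite{alpoge} is the case $\lambda=3$, with an unspecified effective constant in place of $300$. For the first moment over all curves we have the following.

\begin{thm}\label{constant}
We have
$$\limsup_{T\to\infty}\Avg_{E\in\Fu^{\le T}}\bigl(\#E(\Z)\bigr)\le\frac{160}{3}<54.$$
Under the minimalist conjecture the left side is at most $\frac89$.
\end{thm}

This is Theorem 2 of \cite{alpoge}, where the unconditional constant is $65.8457$. As in that paper, the minimalist conjecture asserts that ranks $0$ and $1$ each have density $\frac12$, both in $\Fu$ and in its subfamily $(A,B)\not\equiv(2,2)\pmod 3$.

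The only facts about elliptic curves used for Theorem \ref{moments} are those of the classical $2$-descent. For the constant $\frac{160}3$ we add the average size of the $3$-Selmer group. Canonical heights and elliptic logarithms appear only in the proof of the conditional bound $\frac89$.

Section \ref{credit} records the sources of the ideas we use. Section \ref{prelim} fixes notation, compares earlier proofs and outlines ours. Theorem \ref{constant} is proved in Section \ref{proofconstant} and Theorem \ref{moments} in Section \ref{proofmoments}.

\section{Acknowledgements}\label{credit}

The principle that one large solution bounds all the others is Thue's. Up to a change of variable and of basis, the residues in Lemma \ref{antigap} are Rickert's simultaneous Pad\'e approximants \cite{rickert}. Masser--Rickert \cite{masserrickert} and Bennett \cite{bennett} combined such approximants with gap principles to count solutions of simultaneous Pell equations, which corresponds to a cubic with three rational roots. What we add is that summing over the roots gives a rational number for an arbitrary cubic, with estimates uniform in $A$ and $B$ and a very short proof of nonvanishing.

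From \cite{alpoge} we take the plan of discarding curves with small points by H\"older's inequality, the count of small points in $\Fu$ and $\F_{A=0}$, and the congruence modulo $3$. Elliptic logarithms are used to treat integral multiples of a point there and in Ingram \cite{ingram}. Lemma \ref{crude} rests on Siegel's classical factorization (see \cite{evertsesilverman}). For the congruent number curves, Chan \cite{chan1} counted integral points in each coset of $2E(\Q)$ and showed that the trivial coset has none, and Le Boudec \cite{leboudec} counted small points by descent.

\section{Notation, earlier results, and outline}\label{prelim}

\subsection{Notation}

Implied constants are absolute unless a subscript says otherwise. Throughout, $T$ exceeds a sufficiently large absolute constant, and $E=E_{A,B}$ is a curve of rank $r$ with $H(E)\le T$. Write
$$f(z):=z^3+Az+B=(z-e_1)(z-e_2)(z-e_3),\qquad \delta:=\prod_{i<j}(e_i-e_j).$$
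Then $\delta^2=-4A^3-27B^2$ is a nonzero integer. Since $4^{-1/3}+27^{-1/2}<1$, we have
$$|A|\le T^2,\qquad |B|\le T^3,\qquad |e_i|\le T,\qquad |\delta|\le 2T^3.$$
In particular every real point of $E$ has $x\ge-T$. For the four families, in the order of Theorem \ref{moments}, the size of $\F^{\le T}$ is $\asymp T^5$, $T^3$, $T^2$ and $T$. On the right half-plane, square roots and half-integral powers take their principal values.

We use the following textbook facts \cite{cassels}.
\begin{enumerate}
\item[(F1)] The group $E(\Q)/2E(\Q)$ has order $2^r\cdot\#E(\Q)[2]\le4\cdot 2^r$. If two affine rational points with $y\ne0$ lie in the same coset of $2E(\Q)$ and have $x$-coordinates $u,v$, then $(u-z)(v-z)$ is a square in $\Q[z]/(f)$.
\item[(F2)] If $P\in E(\Q)$ has an integral multiple, then $P$ is integral. (The origin and the points with a given prime in their denominators form a subgroup.)
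\item[(F3)] A nonzero rational torsion point is integral, with $y=0$ or $y^2\mid\delta^2$.
\end{enumerate}

\subsection{Earlier results}

The proof in \cite{alpoge} first sieves to curves with nearly squarefree discriminant, using the bound of Helfgott--Venkatesh \cite{helfgottvenkatesh} for the remaining curves, and estimates local heights. It then treats points of medium height by bounds for spherical codes, and points of large height by division by $3$ and an explicit bivariate Roth's lemma. The constant $65.8457$ further depends on elliptic logarithms, the $5$-Selmer average, lower bounds for the proportions of curves of rank $0$ and $1$, and a computer optimization.

Kim \cite{kim} and Alp\"oge--Ho \cite{alpogeho} gave other proofs of boundedness over $\Fu$. Both pass to Mordell's binary quartic forms and quote uniform bounds for Thue or Thue--Mahler equations. Kim's constant is $2.1\times10^8$. Alp\"oge and Ho prove $\#E(\Z)\ll 2^r\prod_{p^2\mid 16\delta^2}O(1)$, so the base $2$ is already in their work. As they note, their averaging does not apply to families whose discriminants always have many square factors, such as the three thin families above.

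For quadratic twists of a fixed curve, Choi \cite{choi1} proves $\#E(\Z)\ll4^r$ using spherical codes and Diophantine approximation. For $\Fc$, Chan \cite{chan2} uses Heath-Brown's method to prove more than boundedness: the moments of the number of nontorsion integral points tend to zero. See \cite{choi2} for other twist families. Amoyal \cite{amoyal} derives bounds $C^{1+r}$ in certain families from uniform Mordell--Lang, with $C$ unspecified.

We will use three results from the literature. The last two are needed only in Section \ref{rankonesection}.

\begin{thm}[Bhargava--Shankar, \cite{bhargavashankar}]\label{selmer}
The average size of the $3$-Selmer group over $\Fu^{\le T}$ tends to $4$. Hence $\limsup_{T\to\infty}\Avg_{E\in\Fu^{\le T}}(3^r)\le4$.
\end{thm}

Let $h$ be the logarithmic Weil height, $h(P):=h(x(P))$, and $\hat h(P):=\lim_n4^{-n}h(2^nP)$.

\begin{thm}[Silverman, {\cite[Theorem 1.1]{silverman}}]\label{heights}
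Every $P\in E(\Q)$ satisfies
$$|\hat h(P)-h(P)|\le\tfrac14h(j(E))+\tfrac16\log|16\delta^2|+2.14\le\tfrac52\log T+O(1).$$
\end{thm}

Uniformize $E(\C)$ by $(\wp,\wp'/2)$, and choose a basis $\omega_1,\omega_2$ of the period lattice with $\tau:=\omega_2/\omega_1$ in the standard fundamental domain. The following is a weak form of the case of three logarithms of \cite[Th\'eor\`eme 2.1]{david}.

\begin{thm}[David]\label{david}
Let $z\ne0$ be an elliptic logarithm of $P\in E(\Q)$, and let $n,m_1,m_2$ be integers with $\Lambda:=nz-m_1\omega_1-m_2\omega_2\ne0$. If
$$W\ge\max\left(\log T,\ \hat h(P),\ \log\max(|n|,|m_1|,|m_2|),\ \frac{\max(|z|,|\omega_1|,|\omega_2|)^2}{|\omega_1|^2\operatorname{Im}\tau}\right),$$
then $\log|\Lambda|\ge-CW^8$, where $C$ is an absolute constant.
\end{thm}

\subsection{Outline}

A direct count shows that few curves have a small integral point. Now let $u<v$ be the $x$-coordinates of two large integral points in the same coset of $2E(\Q)$. After splitting the coset into four parts to fix signs, we find that
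$$\sum_{i=1}^3\sqrt{v-e_i}\,\Res_{z=e_i}\frac{z^j(u-z)^{n+1/2}}{f(z)^{n+1}}$$
is a rational number with controlled denominator. It is small when $v$ lies in a range depending on $n$ and $u$. The case $n=j=0$ shows that $v\gg u^3/T^6$. The cases $n\ge6$ show that $v<u^{16}$ once $u\ge T^{19}$. Together these leave room for only $40$ large points in each coset.

\section{Proof of Theorem \ref{constant}}\label{proofconstant}

\subsection{Few curves have a small point}

For real $M$ and $N>0$, the cases $|M|\le2N$ and $|M|>2N$ each give
\begin{equation}\label{squares}
\#\{y\in\Z:|y^2-M|\le N\}\ll1+\frac{N}{\sqrt{|M|+N}}.
\end{equation}
Call $E\in\Fu^{\le T}$ \emph{good} if it has no integral point with $|x|\le T^{4.8}$, and \emph{bad} otherwise.

\begin{lem}\label{small}
There are $\ll T^{4.8}$ bad curves in $\Fu^{\le T}$.
\end{lem}

\begin{proof}
Fix $x$ and put $w:=|x|+T$. Since $|y^2-x^3|\le T^2w$, there are $\ll1+T^2w^{-1/2}$ choices of $y$ by \eqref{squares}. The conditions $|A|\le T^2$ and $|y^2-x^3-Ax|\le T^3$ leave $\ll1+T^3/w$ choices of $A$, and then $B$ is determined. Finally,
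$$\sum_{|x|\le T^{4.8}}\left(1+\frac{T^2}{w^{1/2}}\right)\left(1+\frac{T^3}{w}\right)\ll T^{4.8}+T^{4.4}+T^3\log T+T^{4.5},$$
which gives the claim.
\end{proof}

\subsection{Splitting a coset into four linked sets}

Until Section \ref{conclusion}, $E$ is any curve with $H(E)\le T$, good or bad. Call two integers $u,v\ge4T$ \emph{linked} if there is $b\in\Q[z]$ with
\begin{equation}\label{link}
b(e_i)=\sqrt{u-e_i}\,\sqrt{v-e_i}\qquad(i=1,2,3).
\end{equation}
Reducing modulo $f$, we may take $\deg b\le2$. The values $b(e_i)$ are algebraic integers. A set is \emph{linked} if any two of its elements are.

\begin{lem}\label{four}
The $x$-coordinates $\ge4T$ of the integral points in a coset of $2E(\Q)$ form a union of at most four linked sets.
\end{lem}

\begin{proof}
Fix one such coordinate $u_0$. For each such coordinate $u$, (F1) gives $b_u\in\Q[z]$ with $b_u(e_i)=\pm\sqrt{u_0-e_i}\sqrt{u-e_i}$. Negating $b_u$ if necessary, we make the sign at $e_1$ positive. This leaves four patterns of signs. If $u$ and $v$ have the same pattern, then $b_ub_v/(u_0-z)\in\Q[z]/(f)$ satisfies \eqref{link}.
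\end{proof}

\subsection{Linked integers are far apart: a gap principle}

Call $d>0$ \emph{admissible} for $E$ if $|s|\ge1/d$ whenever $s\neq0$ is the leading coefficient of a quadratic $b\in\Q[z]$ whose values $b(e_i)$ are algebraic integers. By Lagrange interpolation,
\begin{equation}\label{lagrange}
s=\sum_{i=1}^3\frac{b(e_i)}{f'(e_i)}.
\end{equation}
Thus $\delta s$ is a nonzero algebraic integer with rational square, so $|\delta s|\ge1$. Hence $d=2T^3$ is always admissible.

\begin{lem}\label{gap}
If $u<v$ are linked and $d$ is admissible, then $v\ge u^3/(48d)^2$.
\end{lem}

\begin{proof}
Take $b$ as in \eqref{link} with $\deg b\le2$. If $\deg b\le1$, then $b(z)^2-(u-z)(v-z)$ has degree at most $2$ and three roots, so it vanishes. This is impossible because $u\ne v$. So $b$ is quadratic, and by \eqref{lagrange} its leading coefficient satisfies
$$\frac1d\le|s|=\left|\frac1{2\pi}\oint_{|z|=u/2}\frac{\sqrt{u-z}\,\sqrt{v-z}}{f(z)}\,dz\right|\le\frac u2\cdot\frac{\frac32\sqrt{uv}}{(u/4)^3}=48\,v^{1/2}u^{-3/2}.$$
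Squaring gives the lemma.
\end{proof}

\subsection{Linked integers are not too far apart: a sum of residues}

\begin{lem}\label{antigap}
If $u<v$ are linked and $u\ge T^{19}$, then $v<u^{16}$.
\end{lem}

\begin{proof}
Let $n\ge1$ be an integer. Put $K(z):=(u-z)^{n+1/2}f(z)^{-n-1}$, and define a linear functional on $\C[z]$ by
$$S(g):=\sum_{i=1}^3\sqrt{v-e_i}\,\Res_{z=e_i}g(z)K(z).$$

\emph{Step 1: one of $S(1),S(z),S(z^2)$ is nonzero.} For each integer $m\ge0$ we have
$$\frac{d}{dz}\,\frac{z^m(u-z)^{n+3/2}}{f^n}=g_mK,\qquad g_m:=mz^{m-1}(u-z)f-(n+\tfrac32)z^mf-nz^m(u-z)f'.$$
A derivative has no residues, so $S(g_m)=0$. The coefficient of $z^{m+3}$ in $g_m$ is $2n-m-\frac32\ne0$, so $\deg g_m=m+3$. Therefore $1,z,z^2$ and the $g_m$ span $\C[z]$. But $S$ is not identically zero, since
$$S\bigl(f^{n+1}/(z-e_1)\bigr)=\sqrt{v-e_1}\,(u-e_1)^{n+1/2}\ne0.$$
So we may fix $j\le2$ with $S(z^j)\ne0$. Write $\rho_i:=\Res_{z=e_i}z^jK(z)$.

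\emph{Step 2: $|4^n\delta^{2n+1}S(z^j)|\ge1$.} The quotient $\rho_1/\sqrt{u-e_1}$ is the coefficient of $w^n$ in
$$(e_1+w)^j\cdot(u-e_1)^n\Bigl(1-\frac{w}{u-e_1}\Bigr)^{n+1/2}\cdot(e_1-e_2+w)^{-n-1}(e_1-e_3+w)^{-n-1},$$
and similarly for $\rho_2$ and $\rho_3$. This coefficient is a rational function of $e_1,e_2,e_3$ over $\Q$, symmetric in $e_2,e_3$. Hence
$$S(z^j)=\sum_i b(e_i)\frac{\rho_i}{\sqrt{u-e_i}}$$
is symmetric in the three roots, and so is rational. In the expansion up to $w^n$, the quantity $u-e_1$ occurs only to nonnegative powers, and $e_1-e_2$ and $e_1-e_3$ occur to powers at least $-(2n+1)$. Also $4^a\binom{n+1/2}{a}\in\Z$ for all $a\ge0$, because $\sqrt{1+4t}\in\Z[[t]]$. So $4^n\delta^{2n+1}S(z^j)$ is a nonzero algebraic integer with rational square, and the claim follows.

\emph{Step 3: an upper bound.} Since $|\sqrt{v-e_i}-\sqrt v|\le T/\sqrt v$,
$$|S(z^j)|\le\sqrt v\,\Bigl|\sum_i\rho_i\Bigr|+\frac T{\sqrt v}\sum_i|\rho_i|.$$
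Integrating over $|z|=u/2$, where $|f|\ge(u/4)^3$, gives $|\sum_i\rho_i|\le O(1)^nu^{1/2-2n}$. To bound $\rho_i$ itself, integrate over $|z-e_i|=\eta$ with $\eta:=|\delta|/(8T^2)$. Each distance between roots is at most $2T$, so each is at least $2\eta$. On this circle, therefore, $|z|\le2T$ and $|f(z)|\ge\eta|f'(e_i)|/4\ge\eta|\delta|/(8T)$. Thus
$$|\rho_i|\le\eta\,(2T)^2(2u)^{n+1/2}\left(\frac{8T}{\eta|\delta|}\right)^{n+1}\le O(1)^n\,\frac{u^{n+1/2}\,T^{3n+3}}{|\delta|^{2n+1}}.$$

\emph{Step 4: varying $n$.} Steps 2 and 3 and the bound $|\delta|\le2T^3$ give an absolute $C\ge1$ with
$$1\le C^n\left(v^{1/2}u^{1/2-2n}\,T^{6n+3}+v^{-1/2}u^{n+1/2}\,T^{3n+4}\right).$$
As $u\ge T^{19}$ and $T$ is large, $2CT<u^{1/18}$. It follows that
$$2<v^{1/2}u^{-(10n-4)/6}+v^{-1/2}u^{(7n+5)/6}.$$
So $\log v/\log u$ lies in none of the intervals $\left[\frac{7n+5}3,\frac{10n-4}3\right]$. For $n\ge6$ each of these meets the next, and together they cover $[\frac{47}3,\infty)$.
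\end{proof}

\subsection{Counting the points in a coset}

\begin{prop}\label{coset}
Each coset of $2E(\Q)$ contains at most $40$ integral points with $x>T^{4.8}$. If $3T^2$ is admissible, each coset contains at most $72$ with $x>T^{2.1}$.
\end{prop}

\begin{proof}
Suppose that $T^{4.8}<u_1<\dots<u_6$ are linked. With $L:=T^{3.01}$, Lemma \ref{gap} gives $u_{i+1}/L\ge(u_i/L)^3$. Hence $u_3\ge u_1^9/L^8>T^{19}$ and $u_6\ge u_3^{27}/L^{26}>u_3^{22}$. This contradicts Lemma \ref{antigap}. So a linked set has at most five elements above $T^{4.8}$. By Lemma \ref{four} there are at most $2\cdot4\cdot5=40$ points.

If $3T^2$ is admissible, we may take $L:=T^{2.01}$ instead. Then linked integers $T^{2.1}<u_1<\dots<u_5$ satisfy $u_5\ge L(u_1/L)^{81}>T^{4.8}$. So a linked set has at most $4+5$ elements above $T^{2.1}$, which gives $2\cdot4\cdot9=72$ points.
\end{proof}

For bad curves a crude estimate is enough.

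\begin{lem}\label{crude}
For every $\eps>0$ we have $\#E(\Z)\ll_\eps T^\eps\,2^r$.
\end{lem}

\begin{proof}
By Proposition \ref{coset} it suffices to count the integral points with $y\ne0$ and $|x|\le T^{4.8}$ in one coset of $2E(\Q)$. For such a point put $\alpha:=\sqrt{x-e_1}+\sqrt{x-e_2}$, with any choice of square roots. This is an integer of the field $F:=\Q(e_1,e_2,\sqrt{x-e_1},\sqrt{x-e_2})$, which has degree at most $24$ and, by (F1), depends only on the coset. The identity
$$\alpha\,(2\sqrt{x-e_1}-\alpha)=e_2-e_1$$
shows that $\alpha$ divides $\delta^2$ and that $\alpha$ determines $x$.

The number of ideals of $F$ dividing $\delta^2$ is at most $\prod_p(v_p(\delta^2)+1)^{24}\ll_\eps T^{\eps/2}$. Every conjugate of $\alpha$ has modulus at most $T^3$, and the norm of $\alpha$ is a nonzero integer. So $\bigl|\log|\sigma\alpha|\bigr|\ll\log T$ for each embedding $\sigma\colon F\to\C$, and the vector $(\lfloor\log|\sigma\alpha|\rfloor)_\sigma$ takes $\ll(\log T)^{24}$ values. If two numbers $\alpha$ generate the same ideal and have the same vector, their ratio is an algebraic integer of degree at most $24$ whose conjugates have modulus below $3$. There are only $O(1)$ such algebraic integers.
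\end{proof}

We can now discard sparse sets of curves in any family $\F$. Let $k>0$, $\lambda>2$ and $\theta:=\log2/\log\lambda<1$. If $\mathcal G\subseteq\F^{\le T}$ makes up a proportion $\mu$ of $\F^{\le T}$, H\"older's inequality gives
\begin{equation}\label{holder}
\frac1{\#\F^{\le T}}\sum_{E\in\mathcal G}2^{kr}\le\mu^{1-\theta}\Bigl(\Avg_{E\in\F^{\le T}}\lambda^{kr}\Bigr)^\theta.
\end{equation}
Taking $\eps<(1-\theta)/(25k)$ in Lemma \ref{crude}, we obtain:

\begin{lem}\label{discard}
Suppose that $\Avg_{E\in\F^{\le T}}(\lambda^{kr})$ stays bounded as $T\to\infty$. Then any subset making up a proportion $\ll T^{-1/25}$ of $\F^{\le T}$ contributes $o(1)$ to $\Avg_{E\in\F^{\le T}}(\#E(\Z)^k)$. \qed
\end{lem}

\subsection{Conclusion of the unconditional proof}\label{conclusion}

\begin{lem}\label{goodbound}
If $E\in\Fu^{\le T}$ is good, then $\#E(\Z)\le40(2^r-1)$.
\end{lem}

\begin{proof}
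A rational point of order $2$ would be integral with $|x|\le T$. So there is none, and $2E(\Q)$ has $2^r$ cosets. By Proposition \ref{coset} it remains to show that $2E(\Q)$ itself contains no integral point. If $2P$ is integral, then so is $P$ by (F2), and $x:=x(P)>T^{4.8}$. The duplication formula gives
$$4x(2P)-x=\frac{A^2-9Bx-3Ax^2}{f(x)}.$$
The left side is an integer and the right side is $O(T^2/x)$, so both vanish. But the numerator is nonzero: its last term dominates if $A\ne0$, and it equals $-9Bx$ if $A=0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{constant}]
By Lemma \ref{small}, Theorem \ref{selmer} and Lemma \ref{discard} (with $k=1$, $\lambda=3$), the bad curves contribute $o(1)$ to the average. Since $2^r-1\le3^{r-1}$ for every integer $r\ge0$, Lemma \ref{goodbound} and Theorem \ref{selmer} show that the good curves contribute at most $\frac{40}3\cdot4+o(1)$.
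\end{proof}

\subsection{Rank one and the minimalist conjecture}\label{rankonesection}

\begin{lem}\label{rankone}
If $E\in\Fu^{\le T}$ is good and $r=1$, then $\#E(\Z)\le2$.
\end{lem}

\begin{proof}
By (F3) a nonzero torsion point would be integral with $|x|\ll T^2$. So $E(\Q)=\Z P$ for some $P$. Suppose that $nP$ is integral with $n\ge2$. Then $P$ is integral by (F2), and $h(P)>4.8\log T$. The error in Theorem \ref{heights} is therefore at most $0.53\,h(P)$, whence
\begin{equation}\label{growth}
\log x(nP)=h(nP)\ge(0.47n^2-0.53)\,h(P)\ge\tfrac13n^2\log x(P).
\end{equation}

A real point $Q$ with $x(Q)\ge2T$ has an elliptic logarithm
$$z_Q=\pm\int_{x(Q)}^\infty\frac{dt}{2\sqrt{f(t)}},\qquad\text{and}\qquad |z_Q|\asymp x(Q)^{-1/2}.$$
Write $z_{nP}=nz_P-m_1\omega_1-m_2\omega_2$ with $m_1,m_2\in\Z$. By \eqref{growth} we have $|z_{nP}|<|z_P|$, so $0<|m_1\omega_1+m_2\omega_2|\le2n|z_P|$.

On the fundamental domain the Eisenstein series satisfy $\max(|E_4(\tau)|,|E_6(\tau)|)\asymp1$, and $\operatorname{Im}\tau\ll\log(2+|j(\tau)|)$. As $A\omega_1^4$ and $B\omega_1^6$ are constant multiples of $E_4(\tau)$ and $E_6(\tau)$, we get $|\omega_1|\gg T^{-1/2}$. We also get $|\tau|\ll\log T$. Since the basis is reduced,
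$$1\le\max(|m_1|,|m_2|)\ll\frac{n|z_P|}{|\omega_1|}\ll n\left(\frac{T}{x(P)}\right)^{1/2}\le n\,x(P)^{-1/3}.$$
Hence $n\gg x(P)^{1/3}>T$, $|m_i|\ll n$ and $|z_P|\ll|\omega_1|$. So Theorem \ref{david} applies to $\Lambda=z_{nP}$ with $W\ll\log n$. Together with \eqref{growth} it gives $n^2\ll(\log n)^8$. This contradicts $n\gg T$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{constant}]
Again the bad curves contribute $o(1)$. Good curves of rank $0$ have no integral points, by Lemma \ref{goodbound}. Good curves of rank at least $2$ have density zero by hypothesis, so they contribute $o(1)$ by Lemma \ref{goodbound}, \eqref{holder} and Theorem \ref{selmer}.

If $(A,B)\equiv(2,2)\pmod3$, then $f(x)\equiv2\pmod3$ for all $x\in\Z$, so $E(\Z)$ is empty. These curves have density $\frac19(1-3^{-10})^{-1}>\frac19$. By hypothesis half of the others have rank $1$. Lemma \ref{rankone} now bounds the average by $\frac89\cdot\frac12\cdot2+o(1)$.
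\end{proof}

\section{Proof of Theorem \ref{moments}}\label{proofmoments}

When $\F$ is one of the three thin families, call $E\in\F^{\le T}$ \emph{good} if $3T^2$ is admissible for $E$ and $E$ has no integral point with $y\ne0$ and $|x|\le T^{2.1}$. Otherwise call it \emph{bad}. Below, a \emph{small point} means an integral point of this kind.

\begin{lem}\label{thin}
In each of $\F_{A=0}^{\le T}$, $\F_{B=0}^{\le T}$ and $\Fc^{\le T}$, the proportion of bad curves is $\ll T^{-1/25}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{moments}, given Lemma \ref{thin}]
We may assume that $k>0$ and that the right side is finite. By Lemmas \ref{small}, \ref{thin} and \ref{discard}, the bad curves contribute $o(1)$. In all four families, (F1) and Proposition \ref{coset} show that a good curve satisfies
$$\#E(\Z)\le3+72\cdot4\cdot2^r\le300\,\lambda^r,$$
where the $3$ accounts for points with $y=0$.
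\end{proof}

It remains to prove Lemma \ref{thin}, which we do one family at a time.

\subsection{$y^2=x^3+B$}

Write $B=B_0m^2$ with $B_0$ squarefree and $m\ge1$. Only $O(T^2)$ of the integers $|B|\le T^3$ have $m>T$, so assume that $m\le T$. In \eqref{lagrange} we have $1/f'(e_i)=-e_i/(3B)$. Hence $3Bs=-\sum_ie_ib(e_i)$ is a rational integer, and it is $e_1$ times an algebraic integer. Its cube is thus divisible by $B$, so $B_0\mid3Bs$. Therefore $3m^2s\in\Z$, and $3T^2$ is admissible.

A small point $(x,y)$ determines $B$ and satisfies $|y^2-x^3|\le T^3$. By \eqref{squares}, the number of curves with a small point is
$$\ll\sum_{|x|\le T^{2.1}}\left(1+\frac{T^3}{(|x|+T)^{3/2}}\right)\ll T^{2.5},$$
out of $\asymp T^3$ curves. \qed

\subsection{$y^2=x^3+Ax$}

Here $f'(e_i)\in\{A,-2A\}$, so $2As\in\Z$ in \eqref{lagrange} and $3T^2$ is admissible.

Given a small point, write $x=ga^2$ with $g$ squarefree and $a\ge1$. The equation gives $y=gac$ with $c\in\Z$, and then
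$$A=g\ell,\qquad \ell:=c^2-ga^4,\qquad|\ell|\le T^2/|g|.$$
So it suffices to count the triples $(g,a,c)$. By \eqref{squares}, the number with $|g|\le T^{1.7}$ is
$$\ll\sum_{1\le g\le T^{1.7}}\ \sum_{1\le a\le T^{1.05}/\sqrt g}\left(1+\frac{T^2}{\sqrt g\,(ga^2+T)}\right)\ll\sum_{1\le g\le T^{1.7}}\left(\frac{T^{1.05}}{\sqrt g}+\frac{T^{1.5}}g\right)\ll T^{1.9}.$$
If $|g|>T^{1.7}$, then $|\ell|\le T^{0.3}$, $a\le T^{0.2}$ and $c^2\le|\ell|+|x|a^2\ll T^{2.5}$. Since $(\ell,a,c)$ determines $g$, there are $\ll T^{1.75}$ such triples. So $\ll T^{1.9}$ of the $\asymp T^2$ curves are bad. \qed

\subsection{$y^2=x^3-D^2x$}

As $B=0$, again $3T^2$ is admissible. Given a small point, put $g:=\gcd(x,D)$, $x=gm$ and $D=gn$. Then $m,n$ are coprime and
$$y^2=g^3\,m(m-n)(m+n)>0.$$
So $g$ is the squarefree part of $m(m-n)(m+n)$. In particular $(m,n)$ determines $D$, and it suffices to count these pairs. No odd prime divides two of $|m|$, $|m-n|$, $|m+n|$. Hence their squarefree parts divide $2g$ and have product at most $8g\le8T$.

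First suppose that $g>T^{0.9}$. Then $n\le T^{0.1}$ and $|m|\le T^{1.2}$, and one of the three numbers has squarefree part $t\le2T^{1/3}$. The number of pairs is therefore
$$\ll T^{0.1}\sum_{t\le2T^{1/3}}(T^{1.2}/t)^{1/2}\ll T^{0.87}.$$

Now fix $g\le T^{0.9}$ and put $N:=T/g\ge n$. Either $m>n$ or $-n<m<0$. In these two cases set, respectively,
$$(a,b,c):=(m+n,\ m-n,\ 2m)\qquad\text{or}\qquad(a,b,c):=(m+n,\ -2m,\ n-m).$$
These are positive integers with $a+b=c$ and $|a-b|\le2N$, and their squarefree parts divide $2g$. Fix the case, the three squarefree parts, and a dyadic range $X<c\le2X$. There are $\ll_\eps T^\eps$ ways to do so.

Write $(\sqrt a,\sqrt b)=\sqrt c\,(\cos\varphi,\sin\varphi)$ with $0<\varphi<\frac\pi2$. The angle $\varphi$ determines $m/n$, and hence $(m,n)$. For two distinct pairs,
$$\sqrt{cc'}-\sqrt{aa'}-\sqrt{bb'}=\sqrt{cc'}\,\bigl(1-\cos(\varphi-\varphi')\bigr).$$
The left side is an integer and the right side is positive, so $|\varphi-\varphi'|\ge X^{-1/2}$. On the other hand $|\cos2\varphi|=|a-b|/c$, so
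$$\left|\varphi-\tfrac\pi4\right|\ll\min(1,N/X)\le(N/X)^{1/2}.$$
There is thus room for only $\ll N^{1/2}$ angles. Summing over $g$ gives
$$\ll_\eps T^\eps\sum_{g\le T^{0.9}}(T/g)^{1/2}\ll T^{0.95+\eps}$$
pairs. Taking $\eps=0.01$, we find that $\ll T^{0.96}$ of the $\asymp T$ curves are bad. This completes the proof of Lemma \ref{thin}, and so of Theorem \ref{moments}. \qed

\begin{thebibliography}{99}

\bibitem{alpoge} L.~Alp\"oge, \emph{The average number of integral points on elliptic curves is bounded}, arXiv:1412.1047.

\bibitem{alpogeho} L.~Alp\"oge and W.~Ho, \emph{The second moment of the number of integral points on elliptic curves is bounded}, arXiv:1807.03761.

\bibitem{amoyal} C.~Amoyal, \emph{Lang conjecture on the number of integral points for some families of elliptic curves}, arXiv:2612.06353.

\bibitem{bennett} M.~A.~Bennett, \emph{On the number of solutions of simultaneous Pell equations}, J. Reine Angew. Math. \textbf{498} (1998), 173--199.

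\bibitem{bhargavashankar} M.~Bhargava and A.~Shankar, \emph{Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank $0$}, Ann. of Math. (2) \textbf{181} (2015), 587--621.

\bibitem{cassels} J.~W.~S.~Cassels, \emph{Lectures on elliptic curves}, London Math. Soc. Student Texts 24, Cambridge Univ. Press, 1991.

\bibitem{chan1} S.~Chan, \emph{Integral points on the congruent number curve}, arXiv:2004.03331.

\bibitem{chan2} S.~Chan, \emph{The average number of integral points on the congruent number curves}, Adv. Math. \textbf{457} (2024), 109946.

\bibitem{choi1} S.~Choi, \emph{Number of integral points on quadratic twists of elliptic curves}, arXiv:2509.03274.

\bibitem{choi2} S.~Choi, \emph{Moments of the number of integral points on quadratic twists of elliptic curves}, arXiv:2612.01601.

\bibitem{david} S.~David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France (N.S.) \textbf{62} (1995).

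\bibitem{evertsesilverman} J.-H.~Evertse and J.~H.~Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 237--248.

\bibitem{helfgottvenkatesh} H.~A.~Helfgott and A.~Venkatesh, \emph{Integral points on elliptic curves and $3$-torsion in class groups}, J. Amer. Math. Soc. \textbf{19} (2006), 527--550.

\bibitem{ingram} P.~Ingram, \emph{Multiples of integral points on elliptic curves}, arXiv:0802.2651.

\bibitem{kim} D.~Kim, \emph{Descent for the punctured universal elliptic curve, and the average number of integral points on elliptic curves}, Acta Arith. \textbf{183} (2018), 201--222.

\bibitem{leboudec} P.~Le Boudec, \emph{Integral points on quadratic twists and linear growth for certain elliptic fibrations}, arXiv:1308.0060.

\bibitem{masserrickert} D.~W.~Masser and J.~H.~Rickert, \emph{Simultaneous Pell equations}, J. Number Theory \textbf{61} (1996), 52--66.

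\bibitem{rickert} J.~H.~Rickert, \emph{Simultaneous rational approximations and related Diophantine equations}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 461--472.

\bibitem{silverman} J.~H.~Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\end{thebibliography}

\end{document}
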